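\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\DAN}{\mathrm{DAN}}
\newcommand{\LAN}{\mathrm{LAN}}

\title{Asymptotically Optimal Arrays for Fault Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system has $k$ factors with $v$ levels each, and a test fails when it contains a faulty interaction of $t$ (factor, level) pairs.
Locating and detecting arrays are nonadaptive test suites whose outcomes identify up to $d$ faulty interactions.
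Colbourn, Fan, and Horsley found the smallest locating arrays for $d=t=1$.
We determine, for every fixed strength $t$ and asymptotically as $v\to\infty$, the minimum number of tests in a detecting array.
It is $(1+o(1))(d\lceil\log_v k\rceil+1)v^t$, provided that $d\le v^{1/2-\varepsilon}$ and $\log_v k$ tends to infinity or to a non-integer.
The same formula holds for locating arrays when $d=1$ or $d\to\infty$, and it extends to detecting arrays that tolerate incorrect outcomes.
Thus each increase in the strength multiplies the number of tests by asymptotically exactly $v$.
The construction joins a linear code to a nearly optimal covering array by polynomial interpolation.
\end{abstract}

\noindent\textbf{Key words.} Locating array, detecting array, covering array, cover-free family, group testing.

\smallskip
\noindent\textbf{AMS subject classifications.} 05B30 (primary), 05B40, 05D05, 68P10, 94B27 (secondary).

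\section{Introduction}

Failures of a configurable system are often caused by a few options acting together.
A covering array tests every small combination of options, so some test fails if such a combination is faulty.
To repair the system, one must also learn which combination is responsible.
Colbourn and McClary \cite{CM} introduced locating and detecting arrays for this purpose.
The basic question about these arrays is how many tests they require.

Consider an $N\times k$ array whose entries come from a set of $v$ symbols.
Its columns represent factors, its symbols levels, and its rows tests.
A \emph{setting} is a pair $(x,a)$ consisting of a column and a symbol, and a row \emph{covers} $(x,a)$ if its entry in column $x$ is $a$.
An \emph{interaction} of \emph{strength} $t$ is a set of $t$ settings in distinct columns.
Write $\rho(T)$ for the set of rows that cover every setting of the interaction $T$, and put $\rho(\cT)=\bigcup_{T\in\cT}\rho(T)$ for a set $\cT$ of interactions.
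When $\cT$ is the set of faulty interactions, $\rho(\cT)$ is the set of failed tests.
Let $\cI_t$ and $\overline{\cI_t}$ be the sets of interactions of strength exactly $t$ and at most $t$.
A set of interactions is \emph{independent} if no member contains another.
Table \ref{tab:defs} defines the arrays that we study.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Array & Requirement\\
\hline\hline
\textbf{Covering array}, $\mathrm{CA}(N;t,k,v)$ & $\rho(T)\ne\emptyset$ for all $T\in\cI_t$\\
\hline\hline
\textbf{Locating arrays} & $\cT\mapsto\rho(\cT)$ is injective on the\dots\\
\hline
$(d,t)$ & subsets of $\cI_t$ of size $d$\\
$(\bar d,t)$ & subsets of $\cI_t$ of size at most $d$\\
$(d,\bar t)$ & independent subsets of $\overline{\cI_t}$ of size $d$\\
$(\bar d,\bar t)$ & independent subsets of $\overline{\cI_t}$ of size at most $d$\\
\hline\hline
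\textbf{Detecting arrays}, separation $\lambda$ & $|\rho(T)\setminus\rho(\cT)|\ge\lambda$ when $T\notin\cT$, $|\cT|\le d$, and\dots\\
\hline
$(d,t)$ & $\cT\cup\{T\}\subseteq\cI_t$\\
$(d,\bar t)$ & $\cT\cup\{T\}$ is an independent subset of $\overline{\cI_t}$\\
\hline
\end{tabular}
\caption{Covering, locating, and detecting arrays}\label{tab:defs}
\end{table}

The detecting arrays of \cite{CM} have $\lambda=1$.
Larger separation guards against incorrect test outcomes \cite{SSCS}.
We write $\DAN^{\lambda}_{(d,t)}(k,v)$ and $\LAN_{(d,t)}(k,v)$ for the least numbers of rows in a detecting and a locating array, and likewise for the barred variants.

Strength one is the best understood case.
Colbourn, Fan, and Horsley \cite{CFH} used a generalization of Baranyai's theorem to solve all four locating problems with $d=t=1$ exactly.
The $(1,1)$-detecting arrays are the Sperner partition systems \cite{CCGHZ,MMS}.
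For larger $d$, arrays of strength one are closely related to cover-free and union-free families \cite{EFF,FF,KS,LSZ}, and they can be built from error-correcting codes \cite{CS23}.

For $t\ge2$, optimal arrays have been found when there are few factors.
They meet bounds that do not tend to infinity with $k$, such as the bound $N\ge(d+1)v^t$ of Shi, Tang, and Yin \cite{STY} for detecting arrays; see \cite{TCY} for locating arrays.
For many factors there are recursive \cite{CF}, computational \cite{DGK}, and probabilistic \cite{CS18,SSCS} constructions, and $N$ is known to grow logarithmically with $k$.
For fixed $d$ and $t$ and large $v$, the union bound for a uniformly random array calls for about $(d+t)v^t\ln(kv)$ rows.
For covering arrays, a factor of about $\ln v$ can be saved by using random blocks of linear rows \cite{CLS,DM}.
That device does not remove the factor $d+t$ (or $d+t-1$ with the local lemma), which comes from counting the choices of all columns involved.
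To our knowledge, no asymptotically tight bound with $\log_v k\to\infty$ was known for any locating or detecting array of strength at least two.

We show that the columns of the interaction $T$ need not be paid for: the correct factor is $d$.
It is convenient to construct arrays with one property that implies all of the others.
A \emph{demand} is a pair $(T,U)$ in which $T\in\cI_t$ and $U$ is a set of at most $d$ settings disjoint from $T$.
A \emph{witness} for it is a row that covers $T$ and covers no setting in $U$.

\begin{proposition}\label{prop:witness}
Let $k\ge t$, $d<v$, and $\lambda\ge1$. An array in which every demand has at least $\lambda$ witnesses is
\begin{enumerate}
\item a $(d,t)$- and a $(d,\bar t)$-detecting array with separation $\lambda$; and
\item a $(d,t)$-, $(\bar d,t)$-, $(d,\bar t)$-, and $(\bar d,\bar t)$-locating array.
\end{enumerate}
\end{proposition}

\begin{proof}
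Let $T\in\overline{\cI_t}$, and let $\cT$ consist of at most $d$ interactions, none contained in $T$.
Form $U$ by taking from each member of $\cT$ a setting outside $T$.
Because $d<v$, we can extend $T$ to an interaction of strength $t$ that is still disjoint from $U$.
The witnesses for the resulting demand show that $|\rho(T)\setminus\rho(\cT)|\ge\lambda$. This proves (1).

For (2), let $\cT_1$ and $\cT_2$ be distinct independent subsets of $\overline{\cI_t}$ of size at most $d$.
Choose $T$ of least strength in their symmetric difference, say $T\in\cT_1$.
A member of $\cT_2$ properly contained in $T$ would lie outside $\cT_1$ by independence, contrary to the choice of $T$.
So the first paragraph applies to $T$ and $\cT_2$, and $\rho(\cT_1)\ne\rho(\cT_2)$.
Every subset of $\cI_t$ is independent, so all four variants follow.
\end{proof}

The following is our main theorem.

\begin{theorem}\label{thm:main}
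For every integer $t\ge1$ and every $\varepsilon\in(0,\frac12)$ there is a $v_0$ with the following property.
Let $v\ge v_0$, $k>t$, $d\ge1$, and $\lambda\ge1$ be integers such that
\[
d\le v^{1/2-\varepsilon}\qquad\text{or}\qquad d\lceil\log_v k\rceil+\lambda\le v^{1-\varepsilon}.
\]
Then $\DAN^{\lambda}_{(d,t)}(k,v)$ and $\DAN^{\lambda}_{(d,\bar t)}(k,v)$ both lie between
\[
(1-\varepsilon)\bigl(d\lceil(1-\varepsilon)\log_v k\rceil+\lambda\bigr)v^t
\qquad\text{and}\qquad
(1+\varepsilon)\bigl(d\lceil(1+\varepsilon)\log_v k\rceil+\lambda\bigr)v^t .
\]
\end{theorem}

The threshold $v_0$ does not depend on $k$, $d$, or $\lambda$.
In particular, if $v\to\infty$ and $\log_v k$ tends either to infinity (at any speed) or to a non-integer, then under either hypothesis
\[
\DAN^{\lambda}_{(d,t)}(k,v)=(1+o(1))\bigl(d\lceil\log_v k\rceil+\lambda\bigr)v^t .
\]
In the same limits, Theorem \ref{thm:locating} gives
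\[
\LAN_{(1,t)}(k,v)=(1+o(1))\bigl(\lceil\log_v k\rceil+1\bigr)v^t,
\]
and the same for the other three variants.
This solves the problem of \cite{CFH} asymptotically for every strength.

The paper is organized as follows.
In Section \ref{sec:ca} we construct covering arrays on $w$ symbols that have $(1+o(1))w^t$ rows and any prescribed polynomial number of columns.
In Section \ref{sec:arrays} we prove the lower bound and define the arrays that meet it.
Section \ref{sec:ingredients} supplies the remaining ingredients, and Section \ref{sec:main} chooses the parameters and proves Theorem \ref{thm:main}.
Locating arrays are treated in Section \ref{sec:locating}.
Section \ref{sec:conc} compares our arrays with covering arrays and lists the cases that remain open.

\section{Covering arrays with nearly minimum size}\label{sec:ca}

A covering array of strength $t$ on $w$ symbols has at least $w^t$ rows.
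With $w^c$ columns, for a large constant $c$, the methods of \cite{CLS,DM} use about $(t-1)cw^t$ rows.
We need to remove the constant factor.

\begin{theorem}\label{thm:ca}
Fix an integer $t\ge1$ and reals $c,\delta>0$.
For every sufficiently large $w$ there is a $\mathrm{CA}(N;t,K,w)$ with $K\ge w^c$ and $N\le(1+\delta)w^t$.
\end{theorem}

We start with rows given by polynomials, as in Bush's orthogonal arrays \cite{Bush}, and hash the columns in a way that depends on the symbols to be covered.
If two columns collide, the collision itself gives information about those symbols.
The interactions that are missed can therefore be covered cheaply.
The proof borrows the variable-by-variable substitution of the sum-check protocol \cite{LFKN} and the random colourings of colour coding \cite{AYZ}.

A \emph{rule} is a $t$-tuple $(R_1,\dots,R_t)$ of functions from columns to symbols.
It \emph{matches} an interaction if that interaction can be written as $\{(x_i,R_i(x_i)):1\le i\le t\}$.

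\begin{lemma}\label{lem:rules}
Given $m$ rules on $K$ columns, there is an array with at most $m(t^{t+1}\ln K+1)$ rows that covers every interaction of strength $t$ matched by one of the rules.
\end{lemma}

\begin{proof}
For distinct columns $x_1,\dots,x_t$, a random colouring $\chi$ of the columns with $1,\dots,t$ satisfies $\chi(x_i)=i$ for all $i$ with probability $t^{-t}$.
By the union bound, some list of $\lfloor t^{t+1}\ln K\rfloor+1$ colourings contains such a colouring for every ordered $t$-tuple of distinct columns.
For each rule and each $\chi$ in the list, take the row whose entry in column $x$ is $R_{\chi(x)}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ca}]
For $t=1$, take the $w$ constant rows. Suppose that $t\ge2$.
Fix a positive integer $s$ with $2^s\ge c(2s+1)$, and let $p$ be the least prime with $p^{2s+1}\ge w$.
By the prime number theorem, $p^{2s+1}=(1+o(1))w$.
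Identifying symbols preserves coverage, so it suffices to construct a covering array with $p^{2s+1}$ symbols, $p^{2^s}\ge w^c$ columns, and $(1+o(1))p^{t(2s+1)}$ rows.

The symbols are the pairs $(\theta,u)$ with $\theta\in\F_p$ and $u\in(\F_p^2)^s$.
The columns are the $p^{2^s}$ multilinear forms $x\colon(\F_p^2)^s\to\F_p$.
Let $\varphi$ and $f$ be polynomials of degree less than $t$, with coefficients in $\F_p$ and $(\F_p^2)^s$ respectively, and let $g$ be the coefficient of $X^{t-1}$ in $f$.
For each of the $p^{t(2s+1)}$ pairs $(\varphi,f)$, take the row whose entry in column $x$ is
\[
(\theta,f(\theta)),\qquad\text{where }\theta=\varphi(x(g)).
\]

Consider $T=\{(x_i,(\theta_i,u_i)):1\le i\le t\}$, and write $u_i=(u_{i1},\dots,u_{is})$.
If the $\theta_i$ are distinct, there is a unique $f$ with $f(\theta_i)=u_i$ for all $i$.
Its coefficient of $X^{t-1}$ is
\begin{equation}\label{eq:lead}
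g=(g_1,\dots,g_s)=\sum_{i=1}^t\mu_iu_i,\qquad \mu_i=\prod_{l\ne i}(\theta_i-\theta_l)^{-1}\ne0 .
\end{equation}
If the values $x_i(g)$ are also distinct, we can choose $\varphi$ with $\varphi(x_i(g))=\theta_i$ for all $i$, and $T$ is covered.
Hence, after reordering, an uncovered interaction is of one of two kinds.
We match each kind with few rules.

\begin{description}
\item[$\boldsymbol{\theta_1=\theta_2}$:]
There are $p^{t(2s+1)-1}$ such tuples of symbols. For each, use the rule consisting of the corresponding constant functions.

\item[The $\boldsymbol{\theta_i}$ are distinct and $\boldsymbol{x_1(g)=x_2(g)}$:]
The multilinear form $D=x_1-x_2$ is nonzero, so $D(\xi_1,\dots,\xi_s)\ne0$ for some $\xi_1,\dots,\xi_s\in\{(1,0),(0,1)\}$.
Since $D(g)=0$, there is a least $j\ge1$ with $D(g_1,\dots,g_j,\xi_{j+1},\dots,\xi_s)=0$.
For each column $x$ define $\alpha_x,\beta_x\in\F_p$ by
\[
x\bigl(g_1,\dots,g_{j-1},(y_1,y_2),\xi_{j+1},\dots,\xi_s\bigr)=\alpha_xy_1+\beta_xy_2,
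\]
and put $\nu(x)=(\beta_x,-\alpha_x)$.
The linear form $\alpha_Dy_1+\beta_Dy_2$ is nonzero at $\xi_j$ and zero at $g_j$.
Its kernel is spanned by $\nu(D)=\nu(x_1)-\nu(x_2)$, so
\[
g_j=\kappa\bigl(\nu(x_1)-\nu(x_2)\bigr)\qquad\text{for some }\kappa\in\F_p .
\]
Put $r=\mu_1u_{1j}-\kappa\nu(x_1)$ and $\sigma=\sum_{i\ge3}\mu_iu_{ij}$, both in $\F_p^2$. Then \eqref{eq:lead} gives
\begin{equation}\label{eq:rule}
u_{1j}=\mu_1^{-1}\bigl(r+\kappa\nu(x_1)\bigr),\qquad
u_{2j}=-\mu_2^{-1}\bigl(r+\sigma+\kappa\nu(x_2)\bigr).
\end{equation}

Record $j$, $\xi_1,\dots,\xi_s$, $\kappa$, $r$, all the $\theta_i$, and all the $u_{il}$ other than $u_{1j}$ and $u_{2j}$.
This record determines the $\mu_i$, the vectors $\sigma,g_1,\dots,g_{j-1}$, and hence the function $\nu$.
By \eqref{eq:rule}, it expresses the $i$th symbol of $T$ as a function of $x_i$ alone, for each $i$.
So the record determines a rule that matches $T$.
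We have replaced four field elements ($u_{1j}$ and $u_{2j}$) by three ($r$ and $\kappa$), so there are at most $s2^sp^{t(2s+1)-1}$ records.
\end{description}

By Lemma \ref{lem:rules}, the uncovered interactions can be covered with $O_{s,t}(p^{t(2s+1)-1}\ln p)$ further rows. This is $o(p^{t(2s+1)})$, as required.
\end{proof}

\section{Bounds and constructions for detecting arrays}\label{sec:arrays}

We begin with the lower bound, which reduces to strength one.
A family of sets is \emph{$d$-cover-free} if no member is contained in the union of at most $d$ others.
A subset of a member is an \emph{own subset} if it lies in no other member.
The next lemma adapts the count of own subsets due to Erd\H{o}s, Frankl, and F\"uredi \cite{EFF}, in a form that is uniform in $d$.

\begin{lemma}\label{lem:cff}
Let $d$ and $z$ be positive integers, let $0<\gamma\le\frac12$ and $y\ge\max(d,2)$, and put $d'=d-\lfloor\gamma d\rfloor$.
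Consider a $d$-cover-free family on $M\le dzy$ points in which every member has size greater than $d$.
At most $\frac4\gamma(30y)^z$ of its members have size at most $d'z$.
\end{lemma}

\begin{proof}
Let $B$ be a member of size at most $d'z$, and call $i=\lceil|B|/d'\rceil$ its \emph{index}. Then $2\le i\le z$.
Let $f_j(B)$ be the proportion of the $j$-subsets of $B$ that are own subsets.
Write $B$ as a union of $d'$ subsets of size $i$, and write each of these as a union of two subsets of size $i-1$.
Apply a uniformly random permutation of $B$ to all of these sets.
Let $X$ and $Y$ count, with multiplicity, the own subsets among the images of size $i$ and $i-1$ respectively.
If $X\le\gamma d$ and $Y=0$, then $B$ is a union of $d'+X\le d$ subsets that are not own subsets, which is impossible.
So $X/(\gamma d)+Y\ge1$ always holds, and taking expectations gives
\begin{equation}\label{eq:own}
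\gamma^{-1}f_i(B)+2d\,f_{i-1}(B)\ge1 .
\end{equation}

Now $|B|>d'(i-1)\ge di/4$, so $\binom{|B|}{j}\ge(|B|/j)^j\ge(d/4)^j$ for $j\in\{i-1,i\}$.
No set is an own subset of two members. Summing over the members of index $i$, and using $(z/j)^j\le e^z$ and $4e^2<30$, we obtain
\[
\sum_Bf_j(B)\le\Bigl(\frac4d\Bigr)^j\binom Mj\le(4ey)^j\Bigl(\frac zj\Bigr)^j\le30^zy^j .
\]
By \eqref{eq:own}, the number of members of index $i$ is at most $30^z(\gamma^{-1}y^i+2dy^{i-1})\le\frac2\gamma30^zy^i$.
Summing over $i\le z$ proves the lemma.
\end{proof}

In an array with $N$ rows and $k>t$ columns, some interaction $S$ of strength $t-1$ on the first $t-1$ columns has
\begin{equation}\label{eq:derived}
M:=|\rho(S)|\le N/v^{t-1}.
\end{equation}
Fix such an $S$. For each setting $(x,a)$ in the remaining columns, call $\rho(S\cup\{(x,a)\})$ a \emph{class}.
Each remaining column partitions $\rho(S)$ into $v$ classes.
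Counted with multiplicity, there are $(k-t+1)v\ge kv/t$ classes, and their average size is $M/v$.

\begin{lemma}\label{lem:lower}
Fix $t\ge1$ and $\varepsilon\in(0,\frac12)$, and let $v$ be sufficiently large in terms of $t$ and $\varepsilon$.
Let $k>t$, $1\le d<v$, $\lambda\ge1$, and $z=\lceil(1-\varepsilon)\log_vk\rceil$.
Every $(d,t)$-detecting array with $k$ columns, $v$ symbols, and separation $\lambda$ has at least $(1-\varepsilon)(dz+\lambda)v^t$ rows.
\end{lemma}

\begin{proof}
By \eqref{eq:derived}, it is enough to prove that $M/v\ge(1-\varepsilon)(dz+\lambda)$.
Each class has at least $\lambda$ rows outside the union of any $d$ or fewer other classes.
Since $k>t$, each row of a class also lies in another class.
Hence every class has at least $d+\lambda$ rows.
This suffices if $z=1$ or $\lambda\ge dz/\varepsilon$.

Suppose, then, that $z\ge2$ and $\lambda<dz/\varepsilon$. In particular $k>v$ and $z\le2\log_vk$.
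We may assume that $M\le(dz+\lambda)v$, and so $M\le dzy$ for $y=2v/\varepsilon$.
Delete any $\lambda-1$ rows from each class.
This leaves a $d$-cover-free family whose members have size greater than $d$.
Apply Lemma \ref{lem:cff} with $\gamma=\varepsilon/2$.
Since $v^z\le vk^{1-\varepsilon}$, the proportion of the original classes with fewer than $d'z+\lambda$ rows is at most
\[
\frac{t}{kv}\cdot\frac8\varepsilon\Bigl(\frac{60v}{\varepsilon}\Bigr)^z
\le\frac{8t}{\varepsilon}\,k^{-\varepsilon+2\log_v(60/\varepsilon)} .
\]
This is at most $\gamma$ when $v$ is large, because $k>v$. Therefore
\[
M/v\ge(1-\gamma)(d'z+\lambda)\ge(1-\gamma)^2(dz+\lambda)\ge(1-\varepsilon)(dz+\lambda).\qedhere
\]
\end{proof}

We turn to the construction.
A symbol will be a pair $(\theta,u)$, with $\theta$ from a small set and $u$ from a large one.
A covering array selects $\theta$, and $u$ is the value of a polynomial at $\theta$, shifted by a coordinate of a codeword.
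For $t=1$ this is essentially the construction of Kautz and Singleton \cite{KS}.
For larger $t$, interpolation combines the codewords of the $t$ columns of an interaction into a single codeword.
One distance condition on the code then deals with every choice of these columns.

Let $V$ be a vector space with $q$ elements over a finite field $F$.
An \emph{$(n,z)$-code} is an $F$-subspace $C$ of $V^n$ in which no nonzero word takes any one value in more than $z$ coordinates.
An \emph{$(n,b)$-hash family} from $k$ columns to $K$ columns is a list of maps $h_1,\dots,h_n\colon\{1,\dots,k\}\to\{1,\dots,K\}$ such that, for each set of $t$ columns, all but at most $b$ of the maps are injective on that set.
Replacing columns by means of hash families is a standard method for covering arrays \cite{MT}.

\begin{definition}\label{def:array}
Suppose that we are given
\begin{enumerate}
\item an $(n,z)$-code $C\subseteq V^n$ with $|C|\ge k|F|$;
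\item a $\mathrm{CA}(N_0;t,K,w)$, denoted $G$, whose symbol set $\Theta$ is a subset of $F$; and
\item an $(n,b)$-hash family $h_1,\dots,h_n$ from $k$ columns to $K$ columns.
\end{enumerate}
Write $C=C_0\oplus Fc^*$ with $c^*\ne0$, and choose distinct words $c_1,\dots,c_k\in C_0$.
The array $A$ has $k$ columns and symbol set $\Theta\times V$.
Its $nN_0q^t$ rows are indexed by the triples $(j,r,f)$ in which $1\le j\le n$, $r$ is a row of $G$, and $f$ is a polynomial of degree less than $t$ with coefficients in $V$.
The entry in row $(j,r,f)$ and column $x$ is
\[
\bigl(\theta,\;f(\theta)+c_x(j)+\theta^tc^*(j)\bigr),\qquad\text{where }\theta=G(r,h_j(x)).
\]
\end{definition}

Call the sets $\{\theta\}\times V$ \emph{groups}.
An interaction of strength $t$ is \emph{transversal} if its symbols lie in $t$ different groups.

\begin{lemma}\label{lem:array}
In the array $A$, every demand $(T,U)$ with $T$ transversal has at least $n-b-dz$ witnesses.
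\end{lemma}

\begin{proof}
Let $T=\{(x_i,(\theta_i,u_i)):1\le i\le t\}$.
Let $J$ be the set of indices $j$ for which $h_j$ is injective on $x_1,\dots,x_t$, so that $|J|\ge n-b$.
For $j\in J$, choose a row $r_j$ of $G$ with $G(r_j,h_j(x_i))=\theta_i$ for all $i$.
Since the $\theta_i$ are distinct, there is a polynomial $f_j$ of degree less than $t$ with
\[
f_j(\theta_i)=u_i-c_{x_i}(j)-\theta_i^tc^*(j)\qquad(1\le i\le t).
\]
The row $(j,r_j,f_j)$ covers $T$.
It suffices to show that a setting $(x,(\theta,u))\notin T$ is covered by at most $z$ of these $|J|$ rows.

Let $\omega_i=\prod_{l\ne i}(\theta-\theta_l)/(\theta_i-\theta_l)$. These elements of $F$ do not depend on $j$. Lagrange interpolation gives
\[
f_j(\theta)=\sum_{i=1}^t\omega_if_j(\theta_i)
\qquad\text{and}\qquad
\theta^t-\sum_{i=1}^t\omega_i\theta_i^t=\prod_{i=1}^t(\theta-\theta_i).
\]
If $(j,r_j,f_j)$ covers the setting, then $f_j(\theta)=u-c_x(j)-\theta^tc^*(j)$. Substituting, we find that
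\begin{equation}\label{eq:word}
c(j)=u-\sum_{i=1}^t\omega_iu_i,\qquad\text{where}\quad
c=\Bigl(c_x-\sum_{i=1}^t\omega_ic_{x_i}\Bigr)+\Bigl(\prod_{i=1}^t(\theta-\theta_i)\Bigr)c^*\in C .
\end{equation}
If $c\ne0$, then \eqref{eq:word} holds for at most $z$ values of $j$.
If $c=0$, then both summands of $c$ vanish, because $C=C_0\oplus Fc^*$.
The second gives $\theta=\theta_i$ for some $i$, and the first then gives $c_x=c_{x_i}$, so $x=x_i$.
The setting therefore assigns to a column of $T$ a symbol different from the one in $T$, and no row covering $T$ covers it.
\end{proof}

\section{Codes, hash families, and additional rows}\label{sec:ingredients}

This section provides the codes and hash families required by Definition \ref{def:array}, and deals with interactions that are not transversal.
The first two lemmas are standard, but we need them for every length.

We use the following fact about modular curves (see \cite{Ogg,TVZ}).
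If $p$ and $\ell$ are distinct primes, then $X_0(\ell)$ gives a smooth projective absolutely irreducible curve over $\F_{p^2}$ that has genus at most $(\ell+1)/12$ and at least $(p-1)(\ell+1)/12$ rational points.

\begin{lemma}\label{lem:codes}
Let $p\ge5$ be prime, and let $1\le z<n$.
\begin{enumerate}
\item If $q\ge n$ is a power of $p$, there is an $(n,z)$-code with $F=\F_p$, $V=\F_q$, and $q^z$ words.
\item If $q=p^2$, there is an $(n,z)$-code with $F=V=\F_q$ and at least $q^{z-3n/p}$ words.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), evaluate at $n$ distinct points the polynomials over $\F_q$ of degree at most $z$ with constant term $0$.
A nonzero polynomial of this kind takes each value at most $z$ times, and evaluation is injective because $z<n$.

This code is also $\F_q$-linear, so in (2) we may assume that $n>p^2$.
Choose a prime $\ell$ with $12n/(p-1)\le\ell\le24n/(p-1)$. Then $\ell>p$.
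The curve $X_0(\ell)$ has distinct rational points $P_0,\dots,P_n$ over $\F_q$, and its genus satisfies
\[
g\le\frac{2n}{p-1}+\frac1{12}\le\frac{3n}{p}.
\]
By the Riemann--Roch theorem, the functions with no poles except one of order at most $z$ at $P_0$ form a space of dimension at least $z+1-g$.
Take a complement of the constants in this space and evaluate its members at $P_1,\dots,P_n$.
Again a nonzero member takes each value at most $z$ times, and evaluation is injective.
\end{proof}

\begin{lemma}\label{lem:hash}
An $(n,b)$-hash family from $k$ columns to $K$ columns exists if
\[
k^t\Bigl(\frac{ent^2}{(b+1)K}\Bigr)^{b+1}<1 .
\]
\end{lemma}

\begin{proof}
Choose the maps independently and uniformly at random.
Each fails to be injective on a given $t$-set with probability at most $t^2/K$.
The probability that $b+1$ of them fail on some $t$-set is at most $k^t\binom n{b+1}(t^2/K)^{b+1}$, which is less than $1$.
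\end{proof}

In general $v$ is not a multiple of $q$, so we allow some symbols to lie in no group.
An interaction that uses such a symbol is not transversal.

\begin{lemma}\label{lem:extra}
Let $v$ symbols be divided into $w\ge1$ groups of size $q\ge2d$ and fewer than $q$ ungrouped symbols.
There is an array with $k$ columns and
\[
O_t\bigl((d\ln(kv)+\lambda)\,v^t/w\bigr)
\]
rows in which every demand $(T,U)$ with $T$ not transversal has at least $\lambda$ witnesses.
\end{lemma}

\begin{proof}
Generate a row as follows.
Select $t-1$ groups independently and uniformly.
Let $\Sigma$ be the union of these groups, the first group, and the ungrouped symbols, so that $q\le|\Sigma|\le(t+1)q$.
Then choose the $k$ entries independently and uniformly from $\Sigma$.

If $T$ is not transversal, its symbols meet at most $t-1$ groups, so they all lie in $\Sigma$ with probability at least $w^{1-t}$.
For any such $\Sigma$, the row covers $T$ with probability at least $((t+1)q)^{-t}$.
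Given that it does, it covers each setting of $U$ with probability at most $1/q$, and so covers none with probability at least $\frac12$.
Since $wq\le v$, the row is a witness with probability at least $\pi=w/(2(t+1)^tv^t)$.

Take $R=\lceil2((t+d)\ln(kv)+\lambda)/\pi\rceil$ independent rows.
The number $X$ of witnesses for the demand satisfies
\[
\Pr(X<\lambda)\le2^{\lambda}\,\mathbb E\,2^{-X}\le2^\lambda e^{-R\pi/2}<(kv)^{-(t+d)} .
\]
There are at most $(kv)^{t+d}$ demands, so some choice of the rows succeeds.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We take $q$ close to $v^{1-\delta}$ and $w$ close to $v^\delta$, for a small constant $\delta$.
The code then uses almost all of the information in a symbol, while $w$ is large enough to make the rows from Lemma \ref{lem:extra} negligible.
The hash family needs a covering array whose number of columns is a large power of $v$, and Theorem \ref{thm:ca} provides one at no asymptotic cost.

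\begin{proof}[Proof of Theorem \ref{thm:main}]
Throughout, $v$ is sufficiently large in terms of $t$ and $\varepsilon$ only.
Either hypothesis gives $d\le v^{1-\varepsilon}$.
Every $(d,\bar t)$-detecting array is $(d,t)$-detecting with the same separation, so Lemma \ref{lem:lower} gives the lower bound for both numbers.

For the upper bound, fix an integer $m$ with $\delta:=1/(m+1)\le\varepsilon/8$, and put
\[
z_0=\lceil(1+\varepsilon)\log_vk\rceil,\qquad L=dz_0+\lambda,\qquad b=\lfloor\delta L\rfloor .
\]
By Proposition \ref{prop:witness}, it suffices to give every demand $\lambda$ witnesses using at most $(1+\varepsilon)Lv^t$ rows.
Since $(1-2\delta)(1+\varepsilon)\ge1$, we have
\begin{equation}\label{eq:k}
k\le v^{(1-2\delta)z_0}.
\end{equation}
We choose below an integer $z$ with $z_0\le z\le z_0+\delta L/d$, and we set $n=dz+b+\lambda$. Thus
\begin{equation}\label{eq:n}
z<n\le(1+2\delta)L\le2L .
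\end{equation}
First we find an $(n,z)$-code $C$ with $|C|\ge k|F|$.

\begin{description}
\item[$\boldsymbol{d\lceil\log_vk\rceil+\lambda\le v^{1-\varepsilon}}$:]
Take $z=z_0$, a prime $p$ with $v^\delta\le p\le2v^\delta$, and $q=p^m$.
Since $z_0\le2\lceil\log_vk\rceil$, we have $n\le2L\le4v^{1-\varepsilon}\le v^{1-\delta}\le q$.
Lemma \ref{lem:codes}(1) and \eqref{eq:k} give a code with
\[
|C|/|F|=p^{mz_0-1}\ge p^{(m-1)z_0}\ge v^{(1-2\delta)z_0}\ge k .
\]

\item[$\boldsymbol{d\lceil\log_vk\rceil+\lambda>v^{1-\varepsilon}}$:]
Then $d\le v^{1/2-\varepsilon}$ and $L>v^{1-\varepsilon}$, so $L/d>v^{1/2}$.
Take $z=z_0+\lfloor\delta L/d\rfloor$, a prime $p$ with $v^{(1-\delta)/2}\le p\le2v^{(1-\delta)/2}$, and $q=p^2$.
By \eqref{eq:n},
\[
\frac{3n}{p}+1\le6v^{\delta/2-\varepsilon}\,\frac Ld+1\le\Bigl\lfloor\frac{\delta L}{d}\Bigr\rfloor .
\]
Lemma \ref{lem:codes}(2) and \eqref{eq:k} give a code with $|C|/|F|\ge q^{z-3n/p-1}\ge q^{z_0}\ge k$.
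\end{description}

In both cases $v^{1-\delta}\le q\le2^mv^{1-\delta}$ and $|F|\ge v^\delta$.
Put $w=\lfloor v/q\rfloor$. Then $v^{\delta/2}\le w\le|F|$ and $q\ge2d$.
Theorem \ref{thm:ca}, with $c=\frac2\delta(\frac t\delta+1)$, gives a $\mathrm{CA}(N_0;t,K,w)$ with
\[
N_0\le(1+\delta)w^t\qquad\text{and}\qquad K\ge v^{t/\delta+1},
\]
and we take its symbols from $F$.
Since $b+1>\delta L\ge\delta z_0$, we have $n/(b+1)\le2/\delta$, and so
\[
k^t\Bigl(\frac{ent^2}{(b+1)K}\Bigr)^{b+1}<k^tv^{-t(b+1)/\delta}\le k^tv^{-tz_0}\le1 .
\]
Lemma \ref{lem:hash} now provides an $(n,b)$-hash family.

Form the array $A$ of Definition \ref{def:array}, and regard its $wq$ symbols as a subset of the $v$ symbols.
The other $v-wq<q$ symbols are ungrouped.
They do not occur in $A$, so no row of $A$ covers a setting that uses one.
By Lemma \ref{lem:array}, every demand with $T$ transversal has at least $n-b-dz=\lambda$ witnesses.
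The number of rows of $A$ is
\[
nN_0q^t\le(1+2\delta)(1+\delta)Lv^t .
\]
Append the rows from Lemma \ref{lem:extra}, which give $\lambda$ witnesses for each remaining demand.
Since $\ln(kv)\le2z_0\ln v$, their number is $O_t(Lv^{t-\delta/2}\ln v)$, which is at most $\delta Lv^t$.
Altogether there are at most $(1+5\delta)Lv^t\le(1+\varepsilon)Lv^t$ rows.
\end{proof}

\section{$(1,t)$- and $(\bar d,t)$-locating arrays}\label{sec:locating}

Locating arrays satisfy a weaker requirement than detecting arrays, so they might be much smaller.
For one fault, and for a growing upper bound on the number of faults, the two have the same asymptotic size.

\begin{theorem}\label{thm:locating}
For every integer $t\ge1$ and every $\varepsilon\in(0,\frac12)$ there is a $v_0$ such that the following hold for all $k,v\ge v_0$.
Put $z_{\pm}=\lceil(1\pm\varepsilon)\log_vk\rceil$.
\begin{enumerate}
\item Each of $\LAN_{(1,t)}(k,v)$, $\LAN_{(\bar1,t)}(k,v)$, $\LAN_{(1,\bar t)}(k,v)$, and $\LAN_{(\bar1,\bar t)}(k,v)$ lies between
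\[
(1-\varepsilon)(z_-+1)v^t\qquad\text{and}\qquad(1+\varepsilon)(z_++1)v^t .
\]
\item If $2\le d\le v^{1/2-\varepsilon}$, then $\LAN_{(\bar d,t)}(k,v)$ and $\LAN_{(\bar d,\bar t)}(k,v)$ lie between
\[
(1-\varepsilon)\bigl((d-1)z_-+1\bigr)v^t\qquad\text{and}\qquad(1+\varepsilon)(dz_++1)v^t .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The array constructed in Section \ref{sec:main} with $\lambda=1$ has a witness for every demand.
So all the upper bounds follow from Proposition \ref{prop:witness}(2).

An array of any of the four kinds in (1) is $(1,t)$-locating.
Define $M$ and the classes as in \eqref{eq:derived}, and write $z=z_-$.
We must show that $M/v\ge(1-\varepsilon)(z+1)$, and may assume that $M\le2zv$.
The classes are distinct sets, so the number with at most $z$ rows is at most
\[
\sum_{i=0}^{z}\binom{2zv}{i}\le(2ev)^z\le2ev\,k^{1-\varepsilon+\log_v(2e)} .
\]
There are at least $kv/t$ classes.
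When $k$ and $v$ are large, a proportion at least $1-\varepsilon$ of them therefore have at least $z+1$ rows.
Their average size is $M/v$, and (1) follows.

An array of either kind in (2) is $(\bar d,t)$-locating.
It is then $(d-1,t)$-detecting: if $\rho(T)\subseteq\rho(\cT)$ with $T\notin\cT$ and $|\cT|\le d-1$, we would have $\rho(\cT\cup\{T\})=\rho(\cT)$.
Now apply Lemma \ref{lem:lower}.
\end{proof}

The results of \cite{CFH} are stated in terms of $\mathrm{LAK}_{(1,t)}(N,v)$, the largest number of columns in a $(1,t)$-locating array with $N$ rows and $v$ symbols.
In those terms we obtain the following.

\begin{corollary}\label{cor:lak}
Fix $t\ge1$ and a non-integer $\beta>2$. If $v\to\infty$ and $N/v^t\to\beta$, then
\[
\mathrm{LAK}_{(1,t)}(N,v)=v^{\lfloor\beta\rfloor-1+o(1)} .
\]
\end{corollary}

\begin{proof}
Let $f=\lfloor\beta\rfloor$, and take any $\varepsilon\in(0,\frac12)$ with $(1+\varepsilon)f<\beta<(1-\varepsilon)(f+1)$.
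Adding rows preserves the locating property.
For large $v$, Theorem \ref{thm:locating}(1) therefore shows that $N$ rows suffice for $k=\lfloor v^{(f-1)/(1+\varepsilon)}\rfloor$, and that they do not suffice for any $k>v^{(f-1)/(1-\varepsilon)}$.
\end{proof}

For $t=1$ this agrees with the exact formula of \cite{CFH}, which has order $v^{\lfloor\beta\rfloor-1}$ in this range.

\section{Concluding remarks}\label{sec:conc}

A covering array of strength $t+1$ locates one fault of strength $t$ \cite{CM}, and we can now measure the cost of using it for that purpose.
Restricting it to the rows of $\rho(S)$ in \eqref{eq:derived} gives a covering array of strength two.
By the theorem of Gargano, K\"orner, and Vaccaro \cite{GKV}, the latter has at least $(\frac v2-o(1))\log_2k$ rows when $v$ is fixed and $k\to\infty$.
So strength $t+1$ requires at least $(\frac12-o(1))v^t\log_2k$ rows.
For large $v$, Theorem \ref{thm:locating} shows that about $v^t\log_2k/\log_2v$ rows suffice for location.
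The saving is a factor of at least about $\frac12\log_2v$ for every $t$, matching the saving found for $t=1$ in \cite{CFH}.

Our results are asymptotic in $v$, and the threshold $v_0$ given by the proof is far too large for practical use.
In particular, we do not determine the leading constant for a fixed small $v$ when $t\ge2$.
Three further questions remain.
First, for fixed $d\ge2$, Theorem \ref{thm:locating} only places the leading constant of a $(\bar d,t)$-locating array between $d-1$ and $d$, and we have not determined it when there are exactly $d$ faults.
Second, when $\log_vk$ tends to a positive integer, the bounds of Theorem \ref{thm:main} differ by about $dv^t$, and the shape of the transition between them is unknown in general.
Third, for very large $k$ the restriction $d\le v^{1/2-\varepsilon}$ comes from the genus term in Lemma \ref{lem:codes}(2).
The lower bound holds for all $d<v$, and it would be interesting to know whether it remains tight beyond $d=\sqrt v$.

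\end{document}
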